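\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\li}{L_{\infty}}
\newcommand{\vect}{\mathfrak{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\ifl}{\mathrm{inf}}
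\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sint}{{\textstyle\int}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A Lie--Palais theorem for $L_\infty$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that complete $\li$-actions of a Lie $n$-algebroid $\cB$ on a family of $NQ$-manifolds correspond bijectively, up to equivalence, to smooth actions of the $\infty$-groupoid integrating $\cB$. This adds a global description to the two infinitesimal descriptions of $\li$-actions given by Mehta and Zambon. No linearity, strictness or nilpotency is assumed. As a consequence, every extension of Lie $n$-algebras integrates to a twisted cartesian product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An action of a Lie algebra $\g$ on a manifold $M$ has two infinitesimal descriptions: as a morphism $\g\to\vect(M)$, and as a Lie algebroid structure on $\g\times M$ lying over $\g$. By a theorem of Palais \cite{Palais}, it has a third description exactly when it is complete, namely as an action of the simply connected Lie group of $\g$.

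Mehta and Zambon \cite[Thms. 4.4, 4.7]{MZ} proved that the first two descriptions remain equivalent when $\g$ is an $\li$-algebra and $M$ is replaced by a graded manifold $\cM$. They suggested replacing $\g[1]$ by a more general $Q$-manifold, which has since been done by Vitagliano \cite{Vit} and by Brahic and Zambon \cite{BZa}. They also suggested integrating the action, where possible, in order to integrate the $Q$-manifold $\g[1]\times\cM$.

In this note we supply the third description, in the non-negatively graded setting. Let $\cB$ be any $NQ$-manifold, for instance $\g[1]$, and let $\sint\cB$ be its integration in the sense of \cite{Sul,Hen,SS}. Let $\cM$ be a family of $NQ$-manifolds over the body of $\cB$. Our main result, Theorem \ref{main}, is a bijection
\[
\frac{\{\text{complete $\li$-actions of $\cB$ on $\cM$}\}}{\text{equivalence}}
\;\cong\;
\frac{\{\text{smooth actions of $\sint\cB$ on $\cM$}\}}{\text{equivalence}}.
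\]
The actions on the right are twisting functions with values in the simplicial automorphisms of $\cM$ (Definition \ref{def:global}). Thus every complete $\li$-action integrates, its integral determines it, and every smooth action of $\sint\cB$ is such an integral. The integration of the total space is the associated twisted cartesian product.

Completeness is necessary (Proposition \ref{prop:complete}). It is automatic when the fibers of $\cM$ have compact body, as they do for all the actions of \cite{BZa}. For $\cB=\g[1]$ it can be tested on a basis of $\g_0$ (Proposition \ref{prop:basis}). When $\g$ is the Lie algebra of a contractible group $G$, one may replace $\sint\g[1]$ by $G$ itself (Proposition \ref{prop:group}).

Several special cases of the passage from left to right are known. Sheng and Zhu \cite{ShZ} integrate $2$-term representations up to homotopy of Lie algebras, and Zambon and Zhu \cite{ZZ} integrate strict actions of strict Lie $2$-algebras on Lie algebroids. Representations up to homotopy are integrated by Arias Abad and Sch\"atz \cite{AS} for Lie algebroids, and by Holtrop and Pedregal \cite{HP} for higher Lie algebroids. Homotopy lifting is proved by Brahic and Zhu \cite{BZhu} and by Laurent-Gengoux and Ryvkin \cite{LGR} for fibrations over a Lie algebroid with a complete connection, and by Rogers and Zhu \cite{RZ} for quasi-split fibrations of Lie $n$-algebras.

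The main difficulty is the converse. The results we know in that direction are linear or nilpotent. For representations up to homotopy there is the higher Riemann--Hilbert correspondence of Block and Smith \cite{BS} for tangent bundles, extended to regular foliations by Zeng (see the introduction of \cite{HP}). For cocycles there is the higher van Est theorem of Cabrera and del Hoyo \cite{CdH}. In rational homotopy theory, fibrations are classified by Lie algebras of derivations under nilpotency assumptions \cite{Sul,Laz}. We obtain the converse by restricting a global action to infinitesimal simplices (\S\ref{sec:diff}), and then comparing the result with the original action along the join of a finite and an infinitesimal simplex (\S\ref{sec:main}).

Unlike \cite{MZ}, we do not allow coordinates of negative degree. Also, our theorem concerns equivalence classes of actions on a fixed $\cM$, so it does not contain the statements of \cite{BS} about complexes of morphisms.\\

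\noindent\textbf{Conventions:} $N$-manifolds are finite-dimensional, and $C(\cdot)$ denotes their algebras of functions. A \emph{$Q$-map} is a map preserving homological vector fields. Ordinary manifolds carry the zero vector field, and parameter manifolds may have corners. A Lie $n$-algebra is a finite-dimensional $\li$-algebra in degrees $1-n,\dots,0$. We put $I=[0,1]$. The simplex $\Delta^n$ has vertices $e_i$ and barycentric coordinates $t_i$. An order-preserving map $u\colon[m]\to[n]$, the affine map $\Delta^m\to\Delta^n$ and its tangent map are denoted by the same letter.

\section{Review: \texorpdfstring{$L_\infty$}{L-infinity}-actions and simplices of \texorpdfstring{$Q$}{Q}-manifolds}\label{sec:review}

In this section we define the two sides of the correspondence.

A \emph{$Q$-bundle} over an $NQ$-manifold is a locally trivial bundle of $N$-manifolds, together with a homological vector field projecting to that of the base. The local trivializations need not respect the vector fields. $Q$-bundles can be pulled back along $Q$-maps.

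We fix an $NQ$-manifold $\cB$ with body $B$, and a $Q$-bundle $\cM$ over $B$ with body $M$. Thus $\cM$ is a smooth family of $NQ$-manifolds $\cM_x$, $x\in B$. If $\cB=\g[1]$, then $B$ is a point and $\cM$ is a single $NQ$-manifold.

\begin{defi}\label{def:inf}
An \emph{$\li$-action} of $\cB$ on $\cM$ is a homological vector field $Q_\tot$ on $\cE=\cB\times_B\cM$ such that $\cM\to\cE\to\cB$ are $Q$-maps. Two $\li$-actions are \emph{equivalent} if they are related by an automorphism of $\cE$ that covers the identity of $\cB$ and restricts to the identity of $\cM$.
\end{defi}

\begin{remark}
For $\cB=\g[1]$, such vector fields are the same as curved $\li$-morphisms $\g\rightsquigarrow\vect(\cM)$ with zero component $Q_\cM$, by \cite[Thm. 4.7]{MZ}. The automorphisms above are unipotent in each degree, so they are the exponentials of the degree $0$ elements of $S^+(\g[1]^*)\otimes\vect(\cM)$. Hence our equivalence relation is that of \cite[Def. 5.3]{MZ}. For other $\cB$, see \cite[Thm. 2.15]{BZa} and \cite[Cor. 4.14]{Vit}.
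\end{remark}

\begin{lemma}\label{lem:product}
Equivalence classes of $\li$-actions are the same as isomorphism classes of $Q$-bundles $\cE'\to\cB$ equipped with an identification $\cE'|_B=\cM$.
\end{lemma}
\begin{proof}
By Batchelor's theorem \cite[Thm. 1]{BP}, $C(\cM)$ is the graded symmetric algebra of a projective $C^\infty(M)$-module. Hence the surjection of $C^\infty(M)$-algebras $C(\cE')\to C(\cM)$ splits. A splitting defines a map $\cE'\to\cB\times_B\cM$ over $\cB$. This map is the identity modulo the functions of positive degree on $\cB$, so it is invertible.
\end{proof}

The integration $X=\sint\cB$ has as $n$-simplices the $Q$-maps $\sigma\colon T[1]\Delta^n\to\cB$. It is a Kan simplicial Fr\'echet manifold \cite[Thm. 6.2]{SS} with $X_0=B$. We write $\sigma_i\in B$ for the vertices of $\sigma$, and call $\sigma$ \emph{constant} if it factors through a point.

We use the smooth structure of $X$ through families. For a manifold $S$, let $X_n(S)$ be the set of $Q$-maps $S\times T[1]\Delta^n\to\cB$. An object \emph{depends smoothly on $\sigma$} if it is defined for all such families and commutes with pullback along smooth maps $S'\to S$. We usually omit $S$ from the notation; for instance, $\cM_{\sigma_0}$ stands for $\sigma_0^*\cM\to S$.

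For $x,y\in B$, let $\Aut_n(x,y)$ be the set of isomorphisms of $Q$-bundles over $T[1]\Delta^n$
\[
T[1]\Delta^n\times\cM_x\longrightarrow T[1]\Delta^n\times\cM_y .
\]
These sets form a simplicial groupoid. The following is the smooth version of the classical notion of twisting function \cite[\S 18]{May}.

\begin{defi}\label{def:global}
A \emph{smooth action} of $X$ on $\cM$ assigns to each $\sigma\in X_n$, $n\ge1$, an element $\tau(\sigma)\in\Aut_{n-1}(\sigma_0,\sigma_1)$, depending smoothly on $\sigma$, such that
\begin{equation}\label{eq:twist}
\begin{aligned}
\tau(d_1\sigma)&=\tau(d_0\sigma)\circ d_0\tau(\sigma), &\qquad \tau(d_{i+1}\sigma)&=d_i\tau(\sigma)\quad(i\ge1),\\
\tau(s_0\sigma)&=\id, & \tau(s_{i+1}\sigma)&=s_i\tau(\sigma)\quad(i\ge0).
\end{aligned}
\end{equation}
Two actions $\tau,\tau'$ are \emph{equivalent} if there are elements $h(\sigma)\in\Aut_n(\sigma_0,\sigma_0)$, depending smoothly on $\sigma\in X_n$, such that $h$ is the identity on vertices, commutes with all $s_i$ and with $d_i$ for $i\ge1$, and satisfies $\tau'(\sigma)\circ d_0h(\sigma)=h(d_0\sigma)\circ\tau(\sigma)$.
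\end{defi}

Thus paths act by isomorphisms of $NQ$-manifolds, triangles act by homotopies between them, and so on.

We will need the homotopy lemma of \v{S}evera and \v{S}ira\v{n} \cite[\S3]{SS}. Take a chart of $\cB$ with coordinates $\xi^i$, and put $C^i=Q\xi^i$. A map of $N$-manifolds from $T[1]N$ to the chart is a tuple of forms on $N$.

\begin{lemma}[\cite{SS}]\label{lem:SS}
Let $N$ be a manifold with corners, and let $A_t,H_t$ be tuples of forms on $N$ depending smoothly on $t\in I$. The map $A_t+dt\,H_t$ from $T[1](N\times I)$ to the chart is a $Q$-map if and only if $A_0$ is a $Q$-map and
\begin{equation}\label{eq:ode}
\partial_tA_t^i=d_NH_t^i+\sum_j H_t^j\,\frac{\partial C^i}{\partial\xi^j}(A_t).
\end{equation}
\end{lemma}
For given $H$, equation \eqref{eq:ode} is a finite-dimensional ODE at each point of $N$. If $\cB=\g[1]$, it can be solved degree by degree as a sequence of inhomogeneous linear equations, so its solutions exist on all of $I$.

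\section{An alternative characterization of smooth actions}\label{sec:alt}

The goal of this section is to describe smooth actions as bundles over $X$, and to give a criterion for two such bundles to be isomorphic.

In \S\ref{sec:diff} we will need parameter spaces with nilpotents. A \emph{thickened manifold} $T$ is a ringed space whose functions are locally $C^\infty(S)\otimes W$, where $S$ is a manifold and $W$ is a finite-dimensional commutative local $\RR$-algebra with residue field $\RR$. Dividing by the nilpotents gives a manifold $T_\red\subset T$.

By a \emph{simplicial space} $Y$ we mean a simplicial presheaf, either on manifolds or on thickened manifolds. Smooth dependence on a simplex of $Y$ means naturality in the parameter space, as before.

\begin{defi}
Let $\cP$ be an $NQ$-manifold. A \emph{$Q$-bundle over $Y$ with parameters in $\cP$} assigns to each $\sigma\in Y_n(T)$ a $Q$-bundle $\cF_\sigma$ over $T\times T[1]\Delta^n\times\cP$. It comes with \emph{structure isomorphisms}
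\[
(g\times u\times\id)^*\cF_\sigma\cong\cF_{g^*u^*\sigma}\qquad(g\colon T'\to T,\quad u\colon[m]\to[n])
\]
compatible with composition. When $\cP$ is not mentioned, it is a point.

A $Q$-bundle over $X$ \emph{has fiber $\cM$} if it is equipped with smooth identifications $\cF_x=\cP\times\cM_x$ for vertices $x$, and if there exist isomorphisms of $Q$-bundles $\cF_\sigma\cong T[1]\Delta^n\times\cP\times\cM_{\sigma_0}$ depending smoothly on $\sigma$. Isomorphisms between such bundles are required to be the identity on vertices.
\end{defi}

The trivializations in this definition need not be compatible with faces or degeneracies. The next lemma corrects them. It is a smooth form of the classical construction of pseudo-cross sections \cite[\S 18]{May}.

Suppose that each simplex $\sigma$ of $Y$ carries a group $K_\sigma$ and a right $K_\sigma$-torsor $P_\sigma$, with functorial and compatible restriction maps along operators $u$ and changes of parameters. Assume the following.
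\begin{enumerate}[(A)]
\item There are elements $p(\sigma)\in P_\sigma$ depending smoothly on $\sigma$.
\item There are simplicial groups $K_\bullet(x)$, for vertices $x$, and isomorphisms $K_{u^*\sigma}\cong K_m(\sigma_0)$ for $u\colon[m]\to[n]$. These depend smoothly on $\sigma$ and, for fixed $\sigma$, commute with the restriction maps.
\end{enumerate}

\begin{lemma}\label{lem:sections}
Under assumptions \textup{(A)} and \textup{(B)}:
\begin{enumerate}
\item One can change $p$ in positive dimensions so that $p(u^*\sigma)=u^*p(\sigma)$ whenever $u(0)=0$. For this, the restriction maps need only be given for such $u$.
\item Suppose that, for $n\ge1$, each $k\in K_{n-1}(x)$ with trivial faces equals $d_n\tilde k$ for some $\tilde k\in K_n(x)$ whose other faces are trivial, with $\tilde k$ smooth in $(x,k)$ and $\tilde1=1$. Then one can achieve $p(u^*\sigma)=u^*p(\sigma)$ for all $u$.
\end{enumerate}
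\end{lemma}
\begin{proof}
The operators fixing $0$ are generated by the $s_i$ and by the $d_i$ with $i\ge1$. Assume that $p$ has the required property in dimensions less than $n$.

We first correct the degeneracies, for $j=0,\dots,n-1$ in turn. Put $\sigma'=s_jd_{j+1}\sigma$, which has the same zeroth vertex as $\sigma$. Define $c(\sigma)\in K_{\sigma'}$ by
\[
s_jp(d_{j+1}\sigma)=p(\sigma')\,c(\sigma).
\]
Transport $c(\sigma)$ through $K_{\sigma'}\cong K_n(\sigma_0)\cong K_\sigma$, and replace $p(\sigma)$ by $p(\sigma)c(\sigma)$. If $\sigma=s_j\nu$, then $\sigma'=\sigma$ and the new value is $s_jp(\nu)$. If $\sigma=s_i\nu$ with $i<j$, then $\sigma'=s_is_{j-1}d_j\nu$, so
\[
p(\sigma')=s_is_{j-1}p(d_j\nu)=s_jp(s_id_j\nu)=s_jp(d_{j+1}\sigma).
\]
Hence $c(\sigma)=1$, and the earlier corrections are preserved.

Next we correct the faces. Define $k_i$ by $p(d_i\sigma)=(d_ip(\sigma))k_i$, for $i\ge1$ in case (1) and for $i\ge0$ in case (2). By the induction hypothesis, $d_ik_j=d_{j-1}k_i$ for $i<j$. By (B), the $k_i$ therefore form a horn, respectively a boundary, in $K_\bullet(\sigma_0)$. If $\sigma$ is degenerate, the simplicial identities show that all $k_i$ are trivial.

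Moore's filler of a horn in a simplicial group is a fixed word in faces and degeneracies of the $k_i$ \cite[Thm. 17.1]{May}. It is thus smooth, and it is trivial if all $k_i$ are. In case (2), let $m$ be the filler of $k_0,\dots,k_{n-1}$. Then $k=(d_nm)^{-1}k_n$ has trivial faces, and $m\tilde k$ fills the whole boundary. In either case, multiplying $p(\sigma)$ by the filler corrects the faces and leaves $p$ unchanged on degenerate simplices.
\end{proof}

\begin{prop}\label{prop:bundles}
Equivalence classes of smooth actions of $X$ on $\cM$ are in bijection with isomorphism classes of $Q$-bundles over $X$ with fiber $\cM$.
\end{prop}
\begin{proof}
Given $\tau$, put $\cF_\sigma=T[1]\Delta^n\times\cM_{\sigma_0}$. Let the structure isomorphism be the identity for operators fixing $0$, and $\tau(\sigma)$ for $d_0$. The equations \eqref{eq:twist} express exactly the simplicial identities involving $d_0$, so $\cF$ is a $Q$-bundle over $X$. An isomorphism between two bundles of this form is the same as an equivalence $h$.

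Conversely, let $\cF$ have fiber $\cM$. Apply Lemma \ref{lem:sections}(1) to the $\Aut_n(\sigma_0,\sigma_0)$-torsors of trivializations $p(\sigma)\colon T[1]\Delta^n\times\cM_{\sigma_0}\to\cF_\sigma$. The corrected trivializations bring $\cF$ to the form above, with
\begin{equation}\label{eq:tau}
\tau(\sigma)=p(d_0\sigma)^{-1}\circ d_0p(\sigma).\qedhere
\end{equation}
\end{proof}

To verify the hypothesis of Lemma \ref{lem:sections}(2), we fix two smooth maps for each $n\ge1$. The first, $q\colon\Delta^n\to\Delta^{n-1}$, equals $(t_0,\dots,t_{n-1})/(1-t_n)$ where $t_n\le\frac12$. The second, $\mu\colon\Delta^n\to I$, equals $1$ where $t_n=0$ and vanishes where $t_n\ge\frac13$. They have the following property.
\begin{itemize}
\item[($\star$)] On the last face, $q=\id$ and $\mu=1$. Every other face is the union of an open set that $q$ maps into a face of $\Delta^{n-1}$ and an open set on which $\mu=0$.
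\end{itemize}

\begin{lemma}\label{lem:conc}
Let $\cH$ be a $Q$-bundle over $X$ with parameters in $T[1]I$ and with fiber $\cM$. Then its restrictions $\cH^0$ and $\cH^1$ to the ends of $I$ are isomorphic.
\end{lemma}
\begin{proof}
Let $P_\sigma$ be the set of isomorphisms $\cH^0_\sigma\times T[1]I\to\cH_\sigma$ that are the identity at $0\in I$. It is a torsor for the group $K_\sigma$ of automorphisms of $\cH^0_\sigma\times T[1]I$ that are the identity at $0$. The trivializations of $\cH$ give (A), with $p$ the identity on vertices. They also give (B), where $K_n(x)$ consists of the automorphisms of the $Q$-bundle $T[1](\Delta^n\times I)\times\cM_x$ that are the identity at $0$.

If $k\in K_{n-1}(x)$ has trivial faces, let $\tilde k$ be its pullback along $(t,s)\mapsto(q(t),\mu(t)s)$. By ($\star$), Lemma \ref{lem:sections}(2) applies. It yields an isomorphism $\cH^0\times T[1]I\cong\cH$, which we restrict to $1\in I$.
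\end{proof}

\section{Integration of \texorpdfstring{$L_\infty$}{L-infinity}-actions}\label{sec:int}

An $\li$-action $\cE$ defines a $Q$-bundle $\cI(\cE)$ over $X$ by $\cI(\cE)_\sigma=\sigma^*\cE$. In this section we determine when $\cI(\cE)$ has fiber $\cM$. The flow argument we use is that of \cite{BZhu,LGR}; see also \cite{Vor}.

Let $\alpha\colon T[1](N\times I)\to\cB$ be a $Q$-map with base map $\gamma$, so that
\[
\alpha^*\cE=T[1](N\times I)\times_{N\times I}\gamma^*\cM .
\]
Contraction $\iota$ with $\partial_t$ acts on the first factor. A smooth family $\lambda$ of degree $-1$ vector fields on the fibers of $\gamma^*\cM$ acts on the second. The vector field
\[
V_\lambda=[Q,\iota+\lambda]
\]
on $\alpha^*\cE$ has degree $0$, commutes with $Q$, and projects to the Lie derivative along $\partial_t$. In particular, it induces a vector field on the body $\gamma^*M$ lying over $\partial_t$.

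\begin{defi}\label{def:complete}
For a path $\sigma\in X_1$ (the case where $N$ is a point), we call $\lambda$ a \emph{complete lift} of $\sigma$ if every integral curve of $V_\lambda$ in $\gamma^*M$ extends over all of $I$. The $\li$-action is \emph{complete} if every path has a complete lift, depending smoothly on the path.
\end{defi}

If the fibers of $M\to B$ are compact, then $\lambda=0$ is always a complete lift, so every $\li$-action is complete.

\begin{lemma}\label{lem:flow}
Suppose that $\lambda$ restricts to a complete lift on each $\{z\}\times I$. Then the restrictions of $\alpha^*\cE$ to $T[1]N\times\{0\}$ and $T[1]N\times\{1\}$ are isomorphic $Q$-bundles, by an isomorphism depending smoothly on $(\alpha,\lambda)$.
\end{lemma}
\begin{proof}
Both $Q$ and $\iota+\lambda$ are tangent to the part of $\alpha^*\cE$ over $T[1](\{z\}\times I)$. Hence the integral curves of $V_\lambda$ in the body extend over $I$. The functions of any fixed degree on $\alpha^*\cE$ are the sections of a vector bundle of finite rank over the body, and on these the flow equation is a linear ODE along the integral curves. So the flow of $V_\lambda$ from $t=0$ to $t=1$ exists and is smooth in all parameters. It preserves $Q$ and covers the identity of $T[1]N$.
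\end{proof}

\begin{prop}\label{prop:complete}
For an $\li$-action $\cE$, the following are equivalent:
\begin{enumerate}
\item $\cE$ is complete.
\item $\cI(\cE)$ has fiber $\cM$.
\item There are isomorphisms $\sigma^*\cE\cong T[1]I\times\cM_{\sigma_0}$ depending smoothly on $\sigma\in X_1$.
\end{enumerate}
In this case, the pullbacks of $\cE$ to $T[1](\Delta^n\times I)$ can also be trivialized smoothly.
\end{prop}
\begin{proof}
\emph{($1\Rightarrow2$)} Let $N$ be $\Delta^n$ or $\Delta^n\times I$, with base point $z_0=e_0$ or $(e_0,0)$, and let $\sigma\colon T[1]N\to\cB$ be a $Q$-map. Let $\alpha$ be its pullback along the contraction
\begin{equation}\label{eq:R}
R(z,t)=(1-t)z_0+tz.
\end{equation}
The restrictions of $\alpha$ to the segments $\{z\}\times I$ form a smooth family of paths, so their complete lifts assemble to a smooth $\lambda$. Lemma \ref{lem:flow} gives $T[1]N\times\cM_{\sigma(z_0)}\cong\sigma^*\cE$, smoothly in $\sigma$. This also proves the last assertion.

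\emph{($2\Rightarrow3$)} This is immediate.

\emph{($3\Rightarrow1$)} Transport the contraction with $\partial_t$ from $T[1]I\times\cM_{\sigma_0}$ to $\sigma^*\cE$. The result has the form $\iota+\lambda+dt\,\lambda'$, with $\lambda'$ vertical of degree $-2$. Its bracket with $Q$ is the transport of the Lie derivative along $\partial_t$, whose integral curves extend over $I$. Since $\lambda'$ annihilates functions of degree at most $1$, this bracket agrees with $V_\lambda$ on the body.
\end{proof}

\section{Differentiation of smooth actions}\label{sec:diff}

We now associate an $\li$-action to a smooth action of $X$. The idea of probing a simplicial manifold with odd parameters $\theta_i$ is due to \v{S}evera \cite{Sev}; see \cite{CdH} for a recent treatment of differentiation. The algebras $A_k$ below form the denormalization of $C(\cB)$ \cite{CC,Pri}, and $\cT$ is its Thom--Sullivan algebra, in the smooth form of \cite{Dup}. Comparing these two constructions is standard (see \cite{Pri}). We prove the version we use, because we need a strictly multiplicative map.

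\subsection{Infinitesimal simplices}
For a thickened manifold $T$, let $X_n(T)$ be the set of $Q$-maps $T\times T[1]\Delta^n\to\cB$. We call $a\in X_n(T)$ \emph{infinitesimal} if its restriction to $T_\red$ is a family of constant simplices. A smooth action is given only on families parametrized by manifolds, so we must first show that it can be evaluated on such $a$.

\begin{lemma}\label{lem:extend}
Suppose that each $a\in X_n(T)$ carries a set $P_a$, with functorial pullback maps satisfying the sheaf condition on $T$. Let $F(\sigma)\in P_\sigma$ be given, and depend smoothly on $\sigma$, for families parametrized by manifolds. Then:
\begin{enumerate}
\item Locally on $T$, each infinitesimal $a$ equals $g^*\sigma$ for a map $g\colon T\to S'$ to a manifold and some $\sigma\in X_n(S')$.
\item The element $F(a):=g^*F(\sigma)$ is independent of $(g,\sigma)$.
\end{enumerate}
Hence $F$ extends naturally to infinitesimal simplices, and identities between such functions $F$ persist.
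\end{lemma}
\begin{proof}
We work near a point of $T$, and in a chart of $\cB$ around the corresponding constant simplex. We shrink parameter spaces without comment.

Let $A$ be a family of maps of $N$-manifolds from $T[1]\Delta^n$ to the chart, equal to a constant simplex at some parameter value. With $R$ as in \eqref{eq:R}, solve \eqref{eq:ode} for $H=\iota_{\partial_t}R^*A$, starting from the constant simplex at $A(e_0)$. At the given parameter value $H=0$. Since $\Delta^n$ is compact, the solution exists up to $t=1$ for nearby parameters. Its final value $r(A)$ is a family of $Q$-maps, by Lemma \ref{lem:SS}. Moreover, for any map $g$ from a thickened manifold to the parameter space,
\begin{equation}\label{eq:retract}
g^*r(A)=g^*A\qquad\text{if $g^*A$ is a $Q$-map.}
\end{equation}
Indeed, $R^*g^*A$ then solves the same ODE with coefficients in $W$, with the same initial value.

Write $C(T)=C^\infty(S)\otimes W$ with $W=\RR[z_1,\dots,z_d]/(h_1,\dots,h_N)$, where the $z_i$ are nilpotent in $W$. This embeds $T$ in $S\times\RR^d$. Extend the forms defining $a$ to a family $A$ over $S\times\RR^d$. Then $a=r(A)|_T$ by \eqref{eq:retract}, which proves (1).

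For (2), let $a=g^*\sigma$. If $S'$ has corners, extend the forms defining $\sigma$ to an open subset of Euclidean space and apply $r$. By \eqref{eq:retract} this extends $\sigma$, so we may assume that $S'$ is such an open set. Then $g$ extends to $S\times\RR^d$. By naturality of $F$, it remains to compare two families $\sigma,\sigma'$ over $S\times\RR^d$ that agree on $T$.

Taylor's theorem gives $\sigma'-\sigma=\sum_\alpha h_\alpha(z)b_\alpha$ for smooth families of forms $b_\alpha$. Consider the family
\[
\Sigma=r\Big(\sigma+\sum_\alpha w_\alpha b_\alpha\Big),
\]
parametrized by $(s,z,w)\in S\times\RR^d\times\RR^N$. Its pullbacks along $w=0$ and along $w=h(z)$ are $\sigma$ and $\sigma'$. These two maps agree on $T$, so $F(\sigma)|_T$ and $F(\sigma')|_T$ are the same pullback of $F(\Sigma)$.
\end{proof}

There is a canonical family of infinitesimal simplices. Put $A=C(\cB)$. Adjoin variables $\theta_0,\dots,\theta_k$ of degree $-1$, and extend $Q$ to a derivation $\delta$ with $\delta\theta_i=1$. Let $A_k$ be the algebra of $\delta$-closed elements of degree $0$. The rule $u_*\theta_i=\theta_{u(i)}$ makes $A_\bullet$ a cosimplicial algebra.

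Put $\epsilon_i=\theta_i-\theta_{i-1}$, and $\hat f=f-\theta_0Qf$ for $f\in A$. These elements are $\delta$-closed, and $f\mapsto\hat f$ is multiplicative. The whole algebra is freely generated over $\hat A$ by the $\epsilon_i$ and $\theta_0$. Since $\delta\theta_0=1$, it follows that
\begin{equation}\label{eq:Ak}
A_k=\bigoplus_{J\subset\{1,\dots,k\}}\epsilon_J\,\widehat{A^{|J|}},\qquad \epsilon_J=\prod_{j\in J}\epsilon_j .
\end{equation}
Thus $A_k$ is the algebra of functions on a thickened manifold $\cB^\ifl_k$ with reduction $B$. These form a simplicial space $\cB^\ifl$, functorial in $\cB$.

On $Z_k=\cB^\ifl_k\times T[1]\Delta^k$ we use the de Rham differential $d$ of $\Delta^k$. Let $\theta=\sum_it_i\theta_i$ and $\eta=-d\theta=\sum_i\theta_i\,dt_i$. For $f\in A^p$, set
\begin{equation}\label{eq:ev}
\ev_k^*f=\eta^p(f-\theta\,Qf).
\end{equation}
This is $\delta$-closed, because $\delta\theta=1$ and $\delta\eta=0$. It is multiplicative in $f$, because $\eta$ is even and $\theta^2=0$. Finally,
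\[
d\,\ev_k^*f=\eta^{p+1}Qf=\ev_k^*Qf.
\]
So $\ev_k\colon Z_k\to\cB$ is a $Q$-map, that is, an element of $X_k(\cB^\ifl_k)$. It is infinitesimal, as one sees by setting all $\epsilon_i$ to zero. Formula \eqref{eq:ev} commutes with simplicial operators and is natural in $\cB$.

\subsection{A retraction}
Let $\cT$ be the differential graded algebra of \emph{compatible families}: sequences $\omega_k\in C(Z_k)$ such that $u^*\omega_k=u_*\omega_l$ on $\cB^\ifl_k\times T[1]\Delta^l$ for all $u\colon[l]\to[k]$. It is a Fr\'echet space in each degree, and \eqref{eq:ev} defines a morphism $\ev^*\colon A\to\cT$.

\begin{lemma}\label{lem:rho}
There is a continuous morphism of differential graded algebras $\rho\colon\cT\to A$, natural in $\cB$, with $\rho\circ\ev^*=\id$.
\end{lemma}
\begin{proof}
We use the coordinates $x_i=t_i+\dots+t_k$, in which $\Delta^k=\{1\ge x_1\ge\dots\ge x_k\ge0\}$. The elements $\zeta_i=\epsilon_i\,dx_i$ commute and square to zero, and $\eta=\sum_i\zeta_i$. Put $\zeta_J=\prod_{j\in J}\zeta_j$ and $x_J=(x_j)_{j\in J}$.

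Let $\omega\in\cT^p$, and expand $\omega_k$ according to \eqref{eq:Ak}. For a subset $J$, consider the surjection $[k]\to[|J|]$ given by $i\mapsto\#\{j\in J:j\le i\}$. It fixes $\theta_0$, kills $\epsilon_i$ for $i\notin J$, renumbers the remaining $\epsilon_i$, and acts on simplices by $x\mapsto x_J$. By compatibility, the coefficient of $\epsilon_J$ in $\omega_k$ is therefore the pullback along $x\mapsto x_J$ of the top coefficient of $\omega_{|J|}$. Being the pullback of a $p$-form, it vanishes if $|J|<p$. Hence there is a smooth map $w\colon\Delta^p\to A^p$ such that, for all $k$,
\begin{equation}\label{eq:leading}
\omega_k=\sum_{|J|=p}\zeta_J\,\widehat{w(x_J)}+(\text{terms with more than $p$ factors }\epsilon_i).
\end{equation}
We define $\rho(\omega)=\int_{\Delta^p}w$, using Lebesgue measure in the $x_i$. This is continuous and natural. For $\omega=\ev^*f$ we have $w=p!\,f$, so $\rho(\omega)=f$.

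Let $\omega'\in\cT^{p'}$ correspond to $w'$. By \eqref{eq:leading}, the product $\omega\omega'$ corresponds to
\[
x\longmapsto\sum w(x_J)\,w'(x_{J'}),
\]
where the sum is over decompositions $\{1,\dots,p+p'\}=J\sqcup J'$ with $|J|=p$. The maps $x\mapsto(x_J,x_{J'})$ preserve measure, and their images form the shuffle triangulation of $\Delta^p\times\Delta^{p'}$. Thus $\rho(\omega\omega')=\rho(\omega)\rho(\omega')$.

Finally, $\rho(\omega)=0$ if and only if $\int_{\Delta^p}\omega_p=0$. By Stokes' theorem and compatibility, $\int_{\Delta^{p+1}}d\omega_{p+1}$ is a signed sum of the images of $\int_{\Delta^p}\omega_p$ under the cofaces. Hence $d$ preserves $\ker\rho$. As $\cT=\ev^*A\oplus\ker\rho$, it follows that $\rho$ is a chain map.
\end{proof}

\subsection{Descent to \texorpdfstring{$\cB$}{B}}
A $Q$-bundle $\cG$ over $\cB^\ifl$ with parameters in $\cP$ amounts to $Q$-bundles $\cG_k\to Z_k\times\cP$ together with structure isomorphisms. A \emph{frame} for $\cG$ is a sequence of trivializations $\cG_k\cong Z_k\times\cP\times\cN$ as bundles of $N$-manifolds, in which all structure isomorphisms become the identity. We call $\cG$ \emph{locally framed} if frames exist locally on the body of $\cB\times\cP$.

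For example, if $\cE$ is a $Q$-bundle over $\cB\times\cP$, its local trivializations give frames for $\ev^*\cE$.

\begin{prop}\label{prop:D}
There is a functor $D$ from the groupoid of locally framed $Q$-bundles over $\cB^\ifl$ with parameters in $\cP$ to that of $Q$-bundles over $\cB\times\cP$, such that
\begin{enumerate}
\item $D(\ev^*\cE)\cong\cE$, and
\item $D$ commutes with pullback along $Q$-maps $\cB'\to\cB$ and $\cP'\to\cP$.
\end{enumerate}
These identifications are natural, and are compatible with each other and with composition of pullbacks.
\end{prop}
\begin{proof}
Compatible families of functions on $Z_k\times\cP\times\cN$ are the same as $\cT$-valued functions on $\cP\times\cN$. Denote their algebra by $\cT_\cN$. Applying $\rho$ to the values gives a continuous surjective algebra morphism $\rho\colon\cT_\cN\to C(\cB\times\cP\times\cN)$. As for smooth functions with values in any Fr\'echet space, the algebraic tensor product $\cT\otimes C(\cP\times\cN)$ is dense in $\cT_\cN$.

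In a frame, the homological vector fields of the $\cG_k$ define a continuous differential $Q_\cG$ on $\cT_\cN$. Let $Q_D$ be the vector field on $\cB\times\cP\times\cN$ that equals $Q$ on $C(\cB)$ and sends $f\in C(\cP\times\cN)$ to $\rho(Q_\cG f)$. It projects to the homological vector field of $\cB\times\cP$. We have
\[
\rho\circ Q_\cG=Q_D\circ\rho .
\]
Indeed, this holds on $\cT$ by Lemma \ref{lem:rho} and on $C(\cP\times\cN)$ by definition, hence everywhere by the Leibniz rule and continuity. Since $\rho$ is onto, $Q_D^2=0$.

An isomorphism between two framed bundles is a compatible family $\phi$ of bundle maps. Define a bundle map $D\phi$ over $\cB\times\cP$ by $(D\phi)^*f=\rho(\phi^*f)$, for functions $f$ on the fiber. The same argument gives $\rho\circ\phi^*=(D\phi)^*\circ\rho$. Since $\rho$ is onto, $D\phi$ is a $Q$-map, and $D$ preserves identities and composition.

These constructions commute with restriction to open sets. Changes of frame therefore give a cocycle, which glues the local $Q$-bundles to a $Q$-bundle $D\cG$, and isomorphisms glue in the same way. In frames, the identifications (1) and (2) are identity maps, by $\rho\circ\ev^*=\id$ and by naturality of $\rho$. The same two properties show that they are natural and independent of the frames.
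\end{proof}

Let $\tau$ be a smooth action of $X$, with associated bundle $\cF$. By Lemma \ref{lem:extend}, $\tau$ is defined on infinitesimal simplices and satisfies \eqref{eq:twist} there. Evaluating it on the $\ev_k$, the construction of Proposition \ref{prop:bundles} gives a $Q$-bundle $\cF^\ifl$ over $\cB^\ifl$.

\begin{lemma}\label{lem:framed}
The bundle $\cF^\ifl$ is locally framed, and $D(\cF^\ifl)|_B=\cM$.
\end{lemma}
\begin{proof}
Working locally on $B$, assume that $\cM=B\times\cN$ as a bundle of $N$-manifolds. For $y\in\cB^\ifl_n(T)$ this gives a trivialization $p(y)\colon T\times T[1]\Delta^n\times\cN\to\cF^\ifl_y$. Let $P_y$ be the set of trivializations, as a bundle of $N$-manifolds, that agree with $p(y)$ over $T_\red$. Since $\tau$ is the identity on constant simplices, the restriction maps preserve these sets.

Each $P_y$ is a torsor for the group $K_n$ of bundle automorphisms of $T\times T[1]\Delta^n\times\cN$ that are the identity over $T_\red$. So (A) and (B) hold. Every $k\in K_{n-1}$ is unipotent, and $\log k$ is a vertical vector field of degree $0$ with coefficients in the nilpotent ideal of $T$. If $k$ has trivial faces, put $\tilde k=\exp(\mu\, q^*\log k)$. By ($\star$), Lemma \ref{lem:sections}(2) applies. The corrected trivializations, evaluated on the identity maps of the $\cB^\ifl_n$, form a frame.

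The pullback of $\cF^\ifl$ along $B\to\cB$ is $\ev^*\cM$, again because $\tau$ is the identity on constant simplices. The last assertion thus follows from Proposition \ref{prop:D}.
\end{proof}

By Lemma \ref{lem:product}, $D(\cF^\ifl)$ determines an equivalence class of $\li$-actions of $\cB$ on $\cM$. This class depends only on the class of $\tau$, since Lemma \ref{lem:extend} also extends equivalences $h$ to infinitesimal simplices.

\section{The correspondence}\label{sec:main}

It remains to show that integration and differentiation are inverse to each other. The essential step is the following.

\begin{prop}\label{prop:join}
Let $\cF$ be the bundle associated to a smooth action, and let $\cE=D(\cF^\ifl)$. There is a $Q$-bundle $\cH$ over $X$, with parameters in $T[1]I$ and with fiber $\cM$, such that $\cH^0\cong\cF$ and $\cH^1\cong\cI(\cE)$. Both isomorphisms are the identity on vertices.
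\end{prop}
\begin{proof}
Let $\sigma\in X_n(S)$. We view it as a $Q$-map $\cB'\to\cB$, where $\cB'=S\times T[1]\Delta^n$.

\emph{The join.} For $y=(y_0,\dots,y_k)\in(\Delta^n)^{k+1}$, let $\sigma*y$ be the pullback of $\sigma$ along the affine map $\Delta^{n+k+1}\to\Delta^n$ with vertices $e_0,\dots,e_n,y_0,\dots,y_k$. This is a family of simplices parametrized by the manifold $S\times(\Delta^n)^{k+1}$. Define
\[
j\colon\Delta^k\times\Delta^n\times I\to\Delta^{n+k+1},\qquad j(t,z,s)=((1-s)z,\;st).
\]
For $u\colon[m]\to[n]$ and $v\colon[l]\to[k]$, let $u*v\colon[m+l+1]\to[n+k+1]$ be their concatenation. Then, for $y\in(\Delta^m)^{k+1}$,
\begin{equation}\label{eq:join}
j\circ(v\times u\times\id)=(u*v)\circ j,\qquad (u*v)^*(\sigma*u(y))=(u^*\sigma)*(v^*y).
\end{equation}
Taking $u=\id$, we see that the bundles $j^*\cF_{\sigma*y}$ form a $Q$-bundle over the simplicial manifold $S\times(\Delta^n)^{\bullet+1}$, with parameters in $\cP=T[1](\Delta^n\times I)$.

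The $k+1$ vertex maps $\cB'^{\,\ifl}_k\to S\times\Delta^n$ have the same $S$-component, since $Q$ annihilates $C^\infty(S)$. They therefore define a simplicial map
\begin{equation}\label{eq:vertices}
\cB'^{\,\ifl}_\bullet\to S\times(\Delta^n)^{\bullet+1}.
\end{equation}
Let $\cG_\sigma$ be the pullback of the bundle above along \eqref{eq:vertices}.

\emph{The bundle $\cH$.} The zeroth vertex of $\sigma*y$ is $\sigma_0$, and every operator $\id*v$ fixes $0$. By the construction of $\cF$, the bundle $\cG_\sigma$ is therefore $\ev^*$ of the product $Q$-bundle over $\cB'\times\cP$ with fiber $\cM_{\sigma_0}$. In particular it is locally framed, and $D\cG_\sigma$ is that product bundle.

The base $\cB'\times\cP$ contains two copies of $T[1]\Delta^n$. Let $\cH_\sigma$ be the restriction of $D\cG_\sigma$ to their diagonal. Then
\[
\cH_\sigma\cong T[1](\Delta^n\times I)\times\cM_{\sigma_0},
\]
smoothly in $\sigma$. By \eqref{eq:join}, the structure isomorphisms of $\cF$ for the operators $u*\id$ identify $\cG_{u^*\sigma}$ with the pullback of $\cG_\sigma$ along $u$, applied to both copies of the simplex. These identifications are compatible with composition and with changes of $S$. By Proposition \ref{prop:D}, they make $\cH$ a $Q$-bundle over $X$ with parameters in $T[1]I$ and fiber $\cM$.

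\emph{The end $s=0$.} Here $j$ is the projection to $z$ followed by the inclusion of the front $n$-face. That face of $\sigma*y$ is $\sigma$. So $\cG_\sigma|_{s=0}$ is $\ev^*$ of the bundle $\cF_\sigma$, placed over the second copy of $T[1]\Delta^n$. Proposition \ref{prop:D} gives $\cH^0_\sigma\cong\cF_\sigma$.

\emph{The end $s=1$.} Here $j$ is the projection to $t$ followed by the inclusion of the back $k$-face. That face of $\sigma*y$ is $\sigma\circ[y]$, where $[y]$ is the affine simplex with vertices $y_0,\dots,y_k$. For an affine function $f$ on $\Delta^n$, formula \eqref{eq:ev} for $\cB'$ reads
\[
\ev_k^*f=f-\theta\,Qf=\sum_it_i\,(f-\theta_i\,Qf).
\]
Now $f-\theta_iQf$ is the pullback of $f(y_i)$ along \eqref{eq:vertices}, and a $Q$-map to $T[1]\Delta^n$ is determined by the pullbacks of the affine functions. Hence $[y]$ pulls back to the canonical simplex $\ev_k$ of $\cB'$. By naturality of \eqref{eq:ev}, $\sigma\circ[y]$ then pulls back to $(\sigma^\ifl)^*\ev_k$, where $\sigma^\ifl\colon\cB'^{\,\ifl}\to\cB^\ifl$ is induced by $\sigma$.

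By Lemma \ref{lem:extend}(2), we may compute $\tau$ on this infinitesimal simplex using the family $\sigma\circ[y]$. Thus $\cG_\sigma|_{s=1}$ is $(\sigma^\ifl)^*\cF^\ifl$, with no dependence on $z$. Proposition \ref{prop:D}(2) gives $\cH^1_\sigma\cong\sigma^*\cE$.

Both identifications come from structure isomorphisms of $\cF$. They commute with operators $u$, because $u*\id$ restricts to $u$ on the front face and to the identity on the back face. If $\sigma$ is a vertex, every $\sigma*y$ is constant, so both are the identity.
\end{proof}

\begin{thm}\label{main}
Let $\cB$ be an $NQ$-manifold, and let $\cM$ be a $Q$-bundle over its body. Integration defines a bijection between
\begin{enumerate}
\item equivalence classes of complete $\li$-actions of $\cB$ on $\cM$, and
\item equivalence classes of smooth actions of $\sint\cB$ on $\cM$.
\end{enumerate}
If the $\li$-action $\cE$ corresponds to $\tau$, then $\sint\cE$ is smoothly isomorphic, over $\sint\cB$, to the twisted cartesian product $\sint\cB\times_\tau\sint\cM$. Explicitly, the $n$-simplices of the latter are the pairs $(\sigma,m)$ with $\sigma\in(\sint\cB)_n$ and $m\in(\sint\cM_{\sigma_0})_n$. The zeroth face is
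\[
d_0(\sigma,m)=(d_0\sigma,\;\tau(\sigma)\,d_0m),
\]
and the other faces and the degeneracies act componentwise.
\end{thm}
\begin{proof}
By Propositions \ref{prop:complete} and \ref{prop:bundles}, $\cI$ defines a map from (1) to (2).

\emph{Injectivity.} Let $\cE$ be complete. Choose trivializations $p(\sigma)$ of $\sigma^*\cE$ as in the proof of Proposition \ref{prop:bundles}. Let $\tau$ be given by \eqref{eq:tau}, and let $\cF$ be the associated bundle. By Lemma \ref{lem:extend}, $p$ extends to infinitesimal simplices, where it still commutes with operators fixing $0$ and satisfies \eqref{eq:tau}. So the $p(\ev_k)$ form an isomorphism $\cF^\ifl\cong\ev^*\cE$, which is the identity over constant simplices. Proposition \ref{prop:D} yields an isomorphism $D(\cF^\ifl)\cong\cE$ restricting to the identity of $\cM$. Thus the class of $\tau$ determines the class of $\cE$.

\emph{Surjectivity.} Let $\cF$ come from a smooth action, and take $\cE$ and $\cH$ as in Proposition \ref{prop:join}. The bundle $\cI(\cE)\cong\cH^1$ has fiber $\cM$, so $\cE$ is complete by Proposition \ref{prop:complete}. By Lemma \ref{lem:conc}, $\cI(\cE)\cong\cF$.

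Finally, a simplex of $\sint\cE$ over $\sigma$ is a $Q$-section of $\sigma^*\cE$. An isomorphism $\cI(\cE)\cong\cF$ identifies it with a simplex $m$ of $\sint\cM_{\sigma_0}$. The structure isomorphisms of $\cF$ then give the stated faces and degeneracies.
\end{proof}

\begin{remark}
The argument applies to functions as well as to bundles. Let $\Omega_X$ be the complex of families $\omega_\sigma\in\Omega(\Delta^n)$ that depend smoothly on $\sigma$ and commute with simplicial operators. By Lemmas \ref{lem:extend} and \ref{lem:rho}, the map $C(\cB)\to\Omega_X$, $f\mapsto(\sigma^*f)_\sigma$, has a left inverse $\rho$. For closed $\omega$, replace $j^*\cF_{\sigma*y}$ by $j^*\omega_{\sigma*y}$ in the proof of Proposition \ref{prop:join}. This gives compatible closed forms on $\Delta^n\times I$ with ends $\omega_\sigma$ and $\sigma^*\rho(\omega)$. Integrating over $I$ shows that $C(\cB)\to\Omega_X$ is a quasi-isomorphism. This is a van Est isomorphism in all degrees, of the kind expected for Lie algebroids in \cite{Lac}.
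\end{remark}

\section{Actions and extensions of \texorpdfstring{$L_\infty$}{L-infinity}-algebras}\label{sec:alg}

In this section $\cB=\g[1]$ for a Lie $n$-algebra $\g$, and $\cM$ is an $NQ$-manifold. Together with \cite[Thm. 4.7]{MZ}, Theorem \ref{main} now identifies three sets of equivalence classes: complete curved $\li$-morphisms $\g\rightsquigarrow\vect(\cM)$ with zero component $Q_\cM$, the corresponding homological vector fields on $\g[1]\times\cM$, and smooth actions of $\sint\g[1]$ on $\cM$.

\subsection{A criterion for completeness}
A path in $\sint\g[1]$ is a form $a(t)\,dt$ with $a\colon I\to\g_0$. For $b\in\g_0$, let $b_M$ be the vector field induced on $M$ by $[Q_\tot,\iota_b]$. Up to sign, this is the linear component of the $\li$-morphism, evaluated on $b$ and restricted to the body. For $\lambda=0$, the vector field $V_\lambda$ on $I\times M$ is $\partial_t+a(t)_M$.

The map $b\mapsto b_M$ need not preserve brackets. Nevertheless, completeness can be tested on a basis, and smooth dependence on the path is then automatic.

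\begin{prop}\label{prop:basis}
Let $b_1,\dots,b_r$ be a basis of $\g_0$. An $\li$-action $\cE$ of $\g$ on $\cM$ is complete if and only if each of the paths $b_i\,dt$ has a complete lift. In particular, it is complete if the vector fields $(b_i)_M$ are complete.
\end{prop}
\begin{proof}
Necessity is clear. Conversely, let $\lambda^i_t$ be a complete lift of $b_i\,dt$. We verify condition (3) of Proposition \ref{prop:complete}, first for short paths.

Choose smooth maps $\chi_i\colon I\to I$ with $\chi_i(0)=0$ and $\chi_i(1)=1$, whose derivatives have disjoint supports. Let $U=(-\frac12,\frac12)^r$, with coordinates $w_i$. By Lemma \ref{lem:SS}, there is a $Q$-map $\alpha\colon T[1](U\times I)\to\g[1]$ that vanishes at $t=0$ and has $H_t=\sum_iw_i\chi_i'(t)b_i$. On each segment $\{w\}\times I$, the family
\[
\lambda=\sum_iw_i\chi_i'(t)\,\lambda^i_{1/2+w_i\chi_i(t)}
\]
is a complete lift, since its integral curves are concatenations of reparametrized integral curves for the $\lambda^i$. Let $\beta=\alpha|_{t=1}$. By Lemma \ref{lem:flow}, $\beta^*\cE\cong T[1]U\times\cM$.

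At $w=0$, equation \eqref{eq:ode} shows that the $\g_0$-valued $1$-form $\beta_1$ of $\beta$ is $\sum_idw_i\,b_i$. So $\beta_1$ is a coframe near $0$. Fix a norm on $\g_0$ coming from an inner product. There is then $\varepsilon>0$ with the following property. If $J$ is an interval and $\int_J|a|<\varepsilon$, the equation $\beta_1(\dot\gamma)=a$ has a unique solution $\gamma\colon J\to U$ starting at $0$. The path $a|_J$ is the pullback of $\beta$ along $\gamma$. This trivializes $a^*\cE$ over $J$, smoothly in $a$ and in the endpoints of $J$.

For an arbitrary path $a$, put $\ell=\varepsilon^2/(4+4\int_I|a|^2)$, which is smooth in $a$. By the Cauchy--Schwarz inequality, we obtain trivializations $p_k$ of $a^*\cE$ over the intervals $J_k=[k\ell,(k+2)\ell]\cap I$, for $k\ell<1$. Fix a smooth map $\kappa\colon[0,2]\to I$ with $\kappa(x)\le x$, and with equality for $x\le\frac12$. Put $\kappa_k(t)=k\ell+\ell\,\kappa(t/\ell-k)$.

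We construct trivializations $\bar p_k$ over $[0,(k+2)\ell]\cap I$, starting with $\bar p_0=p_0$. Write $\bar p_{k-1}=p_k\circ c_k$ over $[k\ell,(k+1)\ell]\cap I$. Let $\bar p_k$ equal $\bar p_{k-1}$ over $[0,k\ell]$, and equal $p_k\circ\kappa_k^*c_k$ over $J_k$. The second formula agrees with $\bar p_{k-1}$ for $t\le(k+\frac12)\ell$, so $\bar p_k$ is smooth. For the same reason, the $k$-th step changes nothing when $k\ell$ is close to $1$. Hence the final trivialization is smooth in $a$, even where the number of steps jumps.
\end{proof}

\begin{ep}[Ordinary actions]
Let $\g$ be a Lie algebra with simply connected group $G$, and let $\cM=M$. Then $\Aut_n=\mathrm{Diff}(M)$ for all $n$, and all equivalences are trivial. By \eqref{eq:twist}, a smooth action of $\sint\g[1]$ is a smooth right action of its fundamental group $G$. So Theorem \ref{main} and Proposition \ref{prop:basis} reduce to Palais' theorem.
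\end{ep}

\subsection{Extensions}
Recall that a map of simplicial manifolds is a \emph{Kan fibration} if its relative horn maps are surjective submersions.

\begin{prop}\label{prop:kan}
If $\cE$ is a complete $\li$-action of $\g$ on $\cM$, then $\sint\cE\to\sint\g[1]$ is a Kan fibration. In particular, every extension $\h\to\mathfrak e\to\g$ of Lie $n$-algebras integrates to a Kan fibration
\[
\sint\mathfrak e[1]\cong\sint\g[1]\times_\tau\sint\h[1]\longrightarrow\sint\g[1].
\]
Equivalence classes of such extensions are in bijection with equivalence classes of smooth actions of $\sint\g[1]$ on $\h[1]$.
\end{prop}
\begin{proof}
A trivialization of $\sigma^*\cE$ restricts to all faces of $\sigma$. It therefore identifies the lifts of a horn of $\sigma$ with the horns in $\sint\cM$. In this way the relative horn map becomes the product of the identity of $X_m$ with a horn map of $\sint\cM$. The latter is a surjective submersion \cite[Thm. 6.2]{SS}.

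Extensions are the same as $\li$-actions on $\h[1]$ by \cite[Prop. 6.1]{MZ}, and we take their equivalence in the sense of Definition \ref{def:inf}. They are complete because the body of $\h[1]$ is a point. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Rogers and Zhu \cite{RZ}, who use the Banach version of $\sint$, obtain a Kan fibration when $\mathfrak e\to\g$ is quasi-split. That condition requires $H^0(\mathfrak e)$ to be the direct sum of $H^0(\g)$ and the kernel, as a Lie algebra. Proposition \ref{prop:kan} shows that, for smooth simplices, no condition on the extension is needed.
\end{remark}

\subsection{Actions of Lie groups up to homotopy}
Let $\g$ be a Lie algebra with simply connected group $G$. Definition \ref{def:global} makes sense for the nerve $NG$ in place of $X$. A smooth action of $NG$ consists of smooth maps $G^n\to\Aut_{n-1}$. The first assigns an automorphism $\tau(g)$ of $\cM$ to each $g\in G$, and the second gives a homotopy between $\tau(g)$ and $\tau(h)^{-1}\tau(gh)$.

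\begin{prop}\label{prop:group}
Suppose that $G$ is contractible, as is the case when $\g$ is solvable. For any $NQ$-manifold $\cM$, there is a bijection between
\begin{enumerate}
\item equivalence classes of complete $\li$-actions of $\g$ on $\cM$, and
\item equivalence classes of smooth actions of $NG$ on $\cM$.
\end{enumerate}
\end{prop}
\begin{proof}
A simplex of $X$ is a flat $\g$-connection on $\Delta^n$, that is, a map $f\colon\Delta^n\to G$ up to left translation. Evaluation at the vertices gives $\pi\colon X_n\to G\backslash G^{n+1}=N_nG$. By Theorem \ref{main}, it suffices to show that $\pi^*$ is bijective on equivalence classes of smooth actions.

A contractible Lie group is diffeomorphic to a vector space. Fix such a diffeomorphism, sending the unit to $0$. The fibers of $\pi$ are torsors, under pointwise right multiplication, for the group $K_n$ of maps $\Delta^n\to G$ that are trivial at the vertices. Affine interpolation of the vertices, normalized by $f(e_0)=1$, gives (A). The formula $\tilde k(t)=\mu(t)\,k(q(t))$, which uses scalar multiplication, gives the hypothesis of Lemma \ref{lem:sections}(2). Hence $\pi$ has a smooth simplicial section $\varsigma$, and $\varsigma^*\pi^*=\id$.

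Write $f=\varsigma\pi(f)\cdot k_f$ with $k_f\in K_n$. The maps
\[
\Delta^n\times I\to G,\qquad(z,s)\mapsto\varsigma\pi(f)(z)\cdot\big(s\,k_f(z)\big)
\]
define $Q$-maps to $\g[1]$ that are smooth in $f$ and commute with simplicial operators. Pull back a complete action $\cE$ along them. By Proposition \ref{prop:complete} and Lemma \ref{lem:conc}, we get $\pi^*\varsigma^*\cI(\cE)\cong\cI(\cE)$. Since $\cI$ is surjective on classes, $\pi^*\varsigma^*=\id$ on classes.
\end{proof}

\begin{ep}
Without contractibility, an action need not descend to $NG$. Take $G=SU(2)$ and $\cM=\RR[2]$ with coordinate $w$, and let $Q_\tot w$ be the Cartan $3$-cocycle $\omega$. This is the string extension. Let $\sigma\in X_3$ be given by a map $\Delta^3\to G$ of degree one that is constant near the boundary. Then $\sigma$ has the same faces, and the same image in $NG$, as the constant simplex.

If $\cI(\cE)$ were isomorphic to a pullback from $NG$, then $\sigma^*\cE$ would be isomorphic to the product bundle by a map equal to the identity on all faces. Such a map has the form $w\mapsto w+\beta$, where $\beta$ vanishes on the faces and $d\beta=\pm\sigma^*\omega$. This contradicts $\int_{\Delta^3}\sigma^*\omega\neq0$. So Theorem \ref{main} needs the higher simplices of $\sint\g[1]$ even when $\g$ is an ordinary Lie algebra.
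\end{ep}

\end{document}
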